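\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\finproof}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Vortex solutions of arbitrary size for the compressible Navier-Stokes equations in 1D: optimal initial data, uniqueness and regularization of the density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional isentropic Navier-Stokes equations with viscosity $\rho^\alpha$ and pressure $\rho^\gamma$, for an initial density which is merely bounded and bounded away from zero. For constant viscosity we prove global existence and uniqueness for every initial momentum in the critical space $W^{-1,\infty}(\R)$, which contains all finite measures. No smallness and no decay are required. This space is exactly the set of initial momenta of the solutions which stay away from vacuum and have bounded velocity at positive times. If the density is only required to stay bounded, the problem with momentum $\p_x\psi_0$ is solvable if and only if $e^{-\psi_0}$ is a local Muckenhoupt $A_1$ weight. For degenerate viscosity, $0<\alpha\le\gamma$, we construct global solutions for a class of data containing all $BV$ densities and all finite measures. They are unique, even after the appearance of vacuum, when $\gamma\ge2\alpha$ or $\gamma=\alpha$; this includes the viscous shallow water system. For such data the density becomes continuous if and only if the initial effective momentum has no atom.
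\end{abstract}

\section{Introduction}
We are concerned with the Cauchy problem on the line for the system
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\p_x(\rho u)=0,\\
\p_t(\rho u)+\p_x(\rho u^2)-\p_x(\mu(\rho)\p_xu)+\p_xP(\rho)=0,
\end{cases}
\qquad(\rho,\rho u)|_{t=0}=(\rho_0,m_0).
\end{equation}
We always assume that
$$P(\rho)=\rho^\gamma,\qquad\mu(\rho)=\rho^\alpha,\qquad\gamma>1,\qquad0\le\alpha\le\gamma.$$
Positive constants in front of $P$ and $\mu$ can be removed by rescaling $t$, $x$ and $u$. The main examples are constant viscosity ($\alpha=0$), the monatomic gas ($\alpha=\frac13$, $\gamma=\frac53$) and the viscous shallow water system ($\alpha=1$, $\gamma=2$).

The theory of large solutions of \eqref{NS} starts from the energy. For constant viscosity it goes back to Kanel' \cite{Ka} and Kazhikhov and Shelukhin \cite{KS}, and discontinuous densities were treated in particular by Hoff \cite{Ho86,Ho98}. For degenerate viscosity, the entropy of Bresch and Desjardins \cite{BD} has led to global weak solutions \cite{JX} and to global strong solutions in several ranges of exponents \cite{MV,CDNP,BH1}; see \cite{BH2} for discontinuous densities. In all these works the initial kinetic energy is locally finite.

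Scaling suggests much rougher data. Apart from the pressure, \eqref{NS} is invariant under $(\rho,u)\mapsto(\rho,\ell u)(\ell^2t,\ell x)$. Bounded densities are therefore critical, and so are momenta which are measures or, more generally, derivatives of bounded functions. A Dirac mass of momentum is the analogue of a point vortex in a two-dimensional incompressible fluid. For that problem, existence \cite{GMO} and uniqueness \cite{GG} are known for measures of any size, while small data can be taken in $BMO^{-1}$ \cite{KT}.

Much less is known for \eqref{NS}. Liu and Yu \cite{LY} proved well-posedness for small data in $L^1\cap BV$. Chen, Ha, Hu and Nguyen \cite{CHHN} lowered the regularity of the small velocity to $W^{s,1}$, $s>0$. Danchin \cite{Da} recently reached the critical spaces $\dot B^{1/p}_{p,1}\times\dot B^{1/p-1}_{p,1}$, locally in time for large data and globally for small data. These spaces contain neither jumps of the density nor Dirac masses.

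Momenta which are measures were introduced by Haspot \cite{Ha}, under the name of vortex solutions. His approach uses the effective momentum
$$m^1=\rho u+\p_x\va(\rho),\qquad\va(\rho)=\frac{\rho^\alpha}{\alpha}\ \text{ if }\alpha>0,\qquad\va(\rho)=\log\rho\ \text{ if }\alpha=0.$$
He constructed weak solutions when one of $m_0$, $m_0^1$ is a finite measure and the other is in $L^1\cap L^2$. He also discovered that the jumps of $\rho_0$ disappear at once if $m_0^1\in L^2$. His work leaves three questions open. Can one take arbitrary measures, and how far beyond measures can one go? Are the solutions unique? When exactly is the density regularized? We answer these questions below, with one restriction on the exponents for uniqueness in the presence of vacuum.

Several of our tools are classical. Integrating the momentum equation along particle paths is the method of \cite{KS}; see also \cite{Pe}. The equation for the stress is that of the active potential of \cite{CDNP}, and we derive from it a one-sided bound in the manner of Aronson and B\'enilan \cite{AB}. The $L^2$ stability estimate of Section \ref{s4} is in the spirit of Zlotnik and Amosov \cite{ZA}. The main new arguments are a bound on the energy flux through well chosen particles, which removes all conditions at infinity, a description of the initial layer by the averages of a Muckenhoupt weight, and a comparison principle for a second primitive of the velocity.

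\section{Main results}
We first recall the result which is our starting point. We denote by $\mathcal M(\R)$ the space of finite measures.

\begin{theorem}[Haspot \cite{Ha}]
Let $\rho_0\in BV(\R)$ be bounded away from zero, with $\rho_0-\bar\rho\in L^2(\R)$ for some $\bar\rho>0$, and let $m_0^1\in L^1\cap L^2(\R)$. If $\alpha>0$, assume that $\alpha\ne\frac12$, that $\gamma\ge2\alpha-1$ and that $\|\p_x\va(\rho_0)\|_{\mathcal M}+\|m_0\|_{\mathcal M}$ is small. Then \eqref{NS} has a global weak solution, whose density is continuous for small positive times.
\end{theorem}

Small data with $m_0\in L^1\cap L^2$ are also treated in \cite{Ha}, locally in time. Neither result covers the simplest vortex, $\rho_0=1$ and $m_0=c\,\delta_0$.

Our standing assumption on the data is
\begin{equation}\label{data}
\rho_0>0,\qquad\rho_0,\ \frac1{\rho_0}\in L^\infty(\R),\qquad m_0^1=m_0+\p_x\va(\rho_0)=\p_xW_0,\quad W_0\in L^1_{loc}(\R).
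\end{equation}
Let $\mathcal B$ be the set of sums of a bounded function and a Lipschitz function. Then $W^{-1,\infty}(\R)=\p_x\mathcal B$, so that $m_0\in W^{-1,\infty}$ means $W_0\in\mathcal B$. A positive function $\omega\in L^1_{loc}$ belongs to $A_1^{loc}$, with constant $A$, if
$$\frac1{|I|}\int_I\omega\le A\operatorname*{ess\,inf}_I\omega\qquad\text{for every interval $I$ with }|I|\le1.$$
The same inequality then holds for $|I|\le L$, with a constant depending on $A$ and $L$. Both classes are preserved by bi-Lipschitz changes of variable, and $e^{-W}\in A_1^{loc}$ whenever $W\in\mathcal B$.

We now pass to the mass coordinate $y$. Let $X(t,y)$ be the position of the particle $y$, and set $\tau=1/\rho$. We use the same letter for a function of $x$ and for its expression in $y$. The system becomes $\tau_t=u_y$, $u_t=\sigma_y$, where $\sigma=\rho\mu(\rho)u_y-P$ is the stress. There is thus a potential $\psi$ with $\psi_y=u$ and $\psi_t=\sigma$. Since $\p_t\va(\rho)=-\sigma-P$, we obtain
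\begin{equation}\label{lag}
X_t=\psi_y,\qquad X_y=\tau,\qquad\va(\rho)=V-\psi,\qquad V_t=-P.
\end{equation}
The data for \eqref{lag} are $X_0$, the inverse of $x\mapsto\int_0^x\rho_0$, and $V_0=W_0\circ X_0$. We write $P=f(\va(\rho))$, where $f(q)=e^{\gamma q}$ if $\alpha=0$ and $f(q)=(\alpha q_+)^{\gamma/\alpha}$ if $\alpha>0$.

When $\alpha>0$ vacuum can appear, and the pointwise values of $V_0$ matter. In Definition \ref{adm} and in Theorems \ref{th1} and \ref{th3} we therefore assume:
\begin{equation}\label{lsc}
\text{if $\alpha>0$, then $W_0$ is equal a.e. to a lower semicontinuous function.}
\end{equation}
We then choose the representative $W_0(x)=\lim_{r\to0}\operatorname{ess\,inf}_{(x-r,x+r)}W_0$, which is lower semicontinuous.

\begin{definition}\label{adm}
An admissible solution is a pair $(\psi,V)$, with $\psi$ continuous on $(0,\infty)\times\R$, such that for every $T$ the following holds on $(0,T]$ with some constant $C$.
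\begin{itemize}
\item[(a)] $\int_0^T\|\psi(t)-g\|_{L^\infty}dt<\infty$ for some Lipschitz function $g(y)$.
\item[(b)] For every $y$ (almost every $y$ if $\alpha=0$), the function $q=V-\psi$ satisfies $q\le C$ and $V=V_0-\int_0^tf(q)\,ds$. If $\alpha>0$, then $q\ge0$, and $q(t,\cdot)>0$ a.e. for each $t$.
\item[(c)] Set $\rho=\va^{-1}(q)$, $\tau=1/\rho$ and $X=X_0+\p_y\int_0^t\psi\,ds$. For each $t$ we have $\p_yX=\tau\,dy+\lambda_t$, where $\lambda_t$ is a nonnegative measure carried by $\{\rho(t,\cdot)=0\}$. If $\alpha=0$, then $\lambda_t=0$.
\item[(d)] $\psi-C\log t$ is nonincreasing in $t$.
\end{itemize}
\end{definition}

Conditions (b) and (c) say that \eqref{lag} holds with a bounded density, $\lambda_t$ being the volume occupied by vacuum. Condition (d) is the Oleinik-type inequality $\mu(\rho)\p_xu\le C/t$. The increasing function $X(t,\cdot)$ has a Lipschitz generalized inverse $Y(t,\cdot)$. The Eulerian density and velocity are $\rho(t,Y)$ and $\psi_y(t,Y)$, so that $\rho\,dx$ and $\rho u\,dx$ are the images of $dy$ and $\psi_y\,dy$ under $X(t,\cdot)$.

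\begin{theorem}\label{th1}
Assume \eqref{data} and \eqref{lsc}.
\begin{enumerate}
\item A global admissible solution exists if and only if
$$e^{-W_0}\in A_1^{loc}\quad\text{when }\alpha=0,\qquad\qquad m_0\in W^{-1,\infty}(\R)\quad\text{when }\alpha>0.$$
\item The solution that we construct solves \eqref{NS} in $\mathcal D'((0,\infty)\times\R)$, and $(\rho,\rho u)(t)\to(\rho_0,m_0)$ in $\mathcal D'(\R)$ as $t\to0$. If $\alpha>0$, the term $\mu(\rho)\p_xu$ is computed on the open set $\{\rho>0\}$ and extended by zero.
\item If $\gamma\ge2\alpha$ or $\gamma=\alpha$, the admissible solution is unique.
\end{enumerate}
\end{theorem}

\begin{remark}
For every $\alpha$ the theorem applies to all $\rho_0\in BV$ bounded away from zero and all $m_0\in\mathcal M$. It also applies to any $\rho_0$ as in \eqref{data} when $m_0^1\in\mathcal M+L^\infty$. The data need not have limits at infinity.
\end{remark}

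\begin{remark}
The uniqueness statement covers all $\alpha\le\frac12$ and the shallow water system. For $\alpha<\gamma<2\alpha$ we prove uniqueness only among solutions without vacuum (Theorem \ref{th2}).
\end{remark}

\begin{remark}
For $\alpha=0$ the criterion lies at the level of $BMO^{-1}$, since logarithms of $A_1$ weights have bounded mean oscillation. It is not a smallness condition. For $\rho_0=1$ and $m_0=\kappa\,\mathrm{p.v.}\frac1x$ the weight is $|x|^{-\kappa}$, and an admissible solution exists exactly when $0\le\kappa<1$.
\end{remark}

Away from vacuum, uniqueness requires no entropy condition, and no control of $u$ near $t=0$ or at infinity.

\begin{definition}\label{nov}
A solution without vacuum on $(0,T)$, $T<\infty$, is a distributional solution of the equations \eqref{NS} such that $\rho>0$, $\rho$ and $1/\rho$ are bounded, and $u\in L^2_{loc}((0,T);H^1_{loc}(\R))$. It is global if this holds for all $T$. Its initial data are the limits of $\rho(t)$ and $\rho u(t)$ in $\mathcal D'(\R)$ as $t\to0$.
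\end{definition}

\begin{theorem}\label{th2}
\begin{enumerate}
\item Every solution without vacuum has initial data, which satisfy \eqref{data} and determine the solution. For any $t\in(0,T)$, we have $\rho u(t)\in W^{-1,\infty}$ if and only if $m_0\in W^{-1,\infty}$.
\item Let $\alpha=0$. For all $\rho_0$ as in \eqref{data} and all $m_0\in W^{-1,\infty}(\R)$ there is exactly one global solution without vacuum. For $0<t\le T$ it satisfies
$$C_T^{-1}\le\rho\le C_T,\qquad|u|\le\frac{C_T}{\sqrt t},\qquad\p_xu\le\frac{C_T}t.$$
\item Let $\alpha>0$. If \eqref{data} holds with $W_0$ uniformly continuous, there is exactly one solution without vacuum on some interval $(0,T)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For constant viscosity, the data of part 2 are thus in bijection with the global solutions without vacuum whose velocity is bounded at positive times. Continuous dependence is given by \eqref{L2}. For non-uniqueness in other classes of low regularity, see \cite{NU}.
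\end{remark}

\begin{remark}\label{rvac}
Part 2 is false for every $\alpha>0$, even locally in time. An example is given at the end of Section \ref{s4}.
\end{remark}

\begin{theorem}\label{th3}
Assume \eqref{data}, \eqref{lsc} and $m_0\in W^{-1,\infty}$. Consider the solution constructed in Theorem \ref{th1}, and fix $0<t\le T$. Up to modifications on null sets:
\begin{enumerate}
\item $\rho(t,\cdot)$ is continuous if and only if $W_0$ is continuous.
\item $\va(\rho(t,\cdot))\in BV_{loc}$ if and only if $m_0^1$ is a Radon measure. In that case the jump of $q=\va(\rho)$ across the particle $y$ is
$$q(t,y+)-q(t,y-)=\vartheta(t,y)\,m_0^1(\{X_0(y)\}),\qquad e^{-C_Tt}\le\vartheta\le1.$$
\end{enumerate}
\end{theorem}

\begin{remark}
When $m_0^1$ is a measure, the density is therefore regularized if and only if $m_0^1$ has no atom. The case $m_0^1\in L^1$ was predicted heuristically in \cite{Ha}. In the other direction, a Dirac mass of momentum creates a permanent jump out of a constant density. The exponential decay of jumps for data of finite energy is due to Hoff \cite{Ho86}.
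\end{remark}

We shall use two standard facts. The first is a special case of the theorem of Mellet and Vasseur \cite{MV}, together with the usual propagation of higher regularity.

\begin{lemma}\label{MV}
Let the viscosity be smooth on $(0,\infty)$ and lie between a positive constant and $C(1+\rho^\gamma)$. If $\rho_0>0$ and $(\rho_0-1,u_0)\in C_c^\infty$, then \eqref{NS} has a global smooth solution. On bounded time intervals, $1/\rho$ is bounded and $(\rho-1,u)$ is bounded in every $H^k(\R)$.
\end{lemma}

We write $\osc_r\phi=\sup_{|y-y'|\le r}|\phi(y)-\phi(y')|$. Comparing $\phi'(y)$ with its averages on $(y-r,y)$ and $(y,y+r)$ gives the second fact.

\begin{lemma}\label{conv}
If $\phi''\ge-L$ on $\R$, with $L\geq0$, then $|\phi'|\le r^{-1}\osc_r\phi+Lr$ for all $r>0$.
\end{lemma}

Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5} respectively.

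\section{Proof of Theorem \ref{th1}}\label{s3}
\subsection{Uniform estimates on smooth solutions}
Let $\e=0$ if $\alpha=0$, and $0<\e\le1$ otherwise. We consider a solution given by Lemma \ref{MV} for the viscosity $\mu_\e=\rho^\alpha+\e$. We set
$$\va_\e=\va+\e\log,\quad q=\va_\e(\rho),\quad V=\psi+q,\quad\nu=\rho\mu_\e,\quad E=\frac{u^2}2+\frac{\rho^{\gamma-1}}{\gamma-1}.$$
In mass coordinates,
\begin{equation}\label{eqs}
\psi_t=\sigma=\nu\psi_{yy}-P,\qquad V_t=-P,\qquad E_t+\nu u_y^2=(u\sigma)_y.
\end{equation}
No constant below depends on $\e$.

Let $Q_\e(\tau)=\int_1^\tau\va_\e(1/s)\,ds$, which is strictly concave. Given a smooth function $g(y)$, put
$$h=\tau(V-g)-Q_\e(\tau)=\tau(\psi-g)+\va(1)-\int_1^\tau\mu_\e(1/s)\,ds.$$
Then $h_t=(\psi-g)u_y-\tau P$. An integration by parts gives, for $\chi\in C_c^\infty(\R)$,
\begin{equation}\label{ent}
\frac d{dt}\int\chi^2h+\frac12\int\chi^2u^2\le\frac12\int\big(\chi g'-2\chi'(\psi-g)\big)^2.
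\end{equation}
Our basic hypothesis is that, for some $A\ge1$ and some smooth $g$ and $\bar X$,
\begin{equation}\label{S}
\rho(0)\le A,\quad|\psi(0)-g|+|X(0)-\bar X|\le A,\quad|g'|+|g''|\le A,\quad A^{-1}\le\bar X'\le A.
\end{equation}

\subsubsection*{Consequences of an upper bound on the density}
\begin{lemma}\label{cons}
If $\rho\le M$ on $[0,T]$, then on this interval
\begin{equation}\label{ole}
\sigma\le2\gamma M^\gamma+\frac{2(M^\alpha+1)}t.
\end{equation}
If \eqref{S} also holds, then
\begin{equation}\label{max}
\sup\pm(\psi(t)-g)\le\sup\pm(\psi(0)-g)+C(A,M)\,t,
\end{equation}
and for every interval $I$ of length one,
\begin{equation}\label{loc}
\|X(t)-\bar X\|_{L^\infty}+t\int_Iu^2(t)+\int_0^T\!\!\int_Is\,\nu u_y^2\,dy\,ds\le C(A,M,T).
\end{equation}
\end{lemma}
{\bf Proof:} Let $w=\rho u_y=(\sigma+P)/\mu_\e$. Since $\rho_t=-\rho w$, $u_t=\sigma_y$ and $\nu'(\rho)\ge\mu_\e$, we have
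$$\sigma_t-\nu\sigma_{yy}=-\nu'(\rho)w^2+\gamma Pw\le-\frac{(\sigma+P)(\sigma-(\gamma-1)P)}{\mu_\e}.$$
Where $\sigma\ge2\gamma M^\gamma$, the right side is at most $-\sigma^2/(2M^\alpha+2)$. The maximum principle gives \eqref{ole}. It also gives \eqref{max}, because $(\p_t-\nu\p_{yy})(\psi-g)=\nu g''-P$.

Next, $X(t)-X(0)=\p_y\int_0^t\psi$ and $(X-\bar X)_y\ge-A$. Lemma \ref{conv} with $r=1$, applied to a primitive of $X-\bar X$, bounds $X-\bar X$. Hence $\int_I\tau\le C$. As $|h|\le C(1+\tau)$, inequality \eqref{ent} yields $\int_0^T\int_Iu^2\le C$. We finally multiply the energy identity by $t\chi^2$, integrate, and use
$$|2\chi\chi'u\sigma|\le\tfrac12\chi^2\nu u_y^2+C\chi'^2u^2+C\chi^2.$$
This proves \eqref{loc}.\finproof

\subsubsection*{Upper bound on the density for all times}
\begin{proposition}\label{upper}
Under \eqref{S}, for every $T$ we have $\rho\le M(A,T)$ on $[0,T]\times\R$.
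\end{proposition}
{\bf Proof:} \emph{Short times.} Define $M_0$ by $\va(M_0)=\va(A)+2A+2$. As long as $\rho\le M_0$, the monotonicity of $V$ and \eqref{max} give
$$q(t)\le q(0)+\psi(0)-\psi(t)\le\va_\e(A)+2A+C(A,M_0)t.$$
By continuity, $\rho\le M_0$ on an interval $[0,t_0]$ with $t_0=t_0(A)>0$. By Lemma \ref{cons}, there is $C_0=C_0(A)$ such that $|X(t_0)-\bar X|\le C_0$ and $\int_JE(t_0)\le C_0|J|$ for all intervals with $|J|\ge1$.

\emph{The continuity argument.} For $R\ge1$ to be chosen, consider the continuous function
$$\mathcal E(t)=\sup_{|J|=R}\Big(\int_JE(t)+\int_{t_0}^t\!\int_J\nu u_y^2\Big).$$
Assume that $\mathcal E\le4C_0R$ on $[t_0,T']$, where $T'\le T$. In what follows $C$ depends on $A$ and $T$, but not on $R$ or $T'$.

Fix $J$ of length $R$, and let $J'$ be the concentric interval of length $3R$. Take $0\le\chi\le1$, supported in $J'$, equal to $1$ on $J$, with $|\chi'|\le2/R$. Put
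$$Z=X-\bar X,\qquad\bar\tau=\bar X',\qquad\xi=\psi-\psi(t_0).$$
Since $Z_t=u$, we have $\int_{J'}(u^2+Z^2)\le CR$. Thus $\int\chi\tau=\int\chi\bar\tau-\int\chi'Z\le CR$. Moreover
\begin{equation}\label{tsig}
|\tau\sigma|\le\sqrt{\mu_\e\tau}\,\sqrt\nu\,|u_y|+\rho^{\gamma-1},
\end{equation}
and $\mu_\e\tau\le2\tau+\rho^{\gamma-1}$ because $\alpha\le\gamma$. Therefore $\int_{t_0}^{T'}\int\chi|\tau\sigma|\le CR$.

\emph{Estimate of $\xi$ and of the pressure.} We use the identities
$$\bar\tau\sigma=\tau\sigma-u^2+(Zu)_t-(Z\sigma)_y,\qquad Z\sigma=(Z\xi)_t-u\xi.$$
They give
$$\int\chi\bar\tau\xi(t)=\int_{t_0}^t\!\int\chi(\tau\sigma-u^2)+\Big[\int\chi Zu\Big]_{t_0}^t+\int\chi'Z\xi(t)-\int_{t_0}^t\!\int\chi'u\xi.$$
With $S=\sup_{[t_0,T']\times J'}|\xi|$, we deduce that $|\int\chi\bar\tau\xi(t)|\le C(R+S)$. Now $\int\chi\bar\tau\ge R/A$, and the oscillation of $\xi(t)$ on $J'$ is at most $\int_{J'}|u(t)-u(t_0)|\le CR$. Hence $S\le CR+CS/R$. For $R$ large, it follows that
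\begin{equation}\label{xi}
S\le CR,\qquad\Big|\int\chi\bar\tau\xi(t)\Big|\le CR.
\end{equation}
Since $V_t=-P$ and $-q\le\tau$,
$$\int_{t_0}^{T'}P\,dt=q(t_0)-q(T')-\xi(T')\le C+\tau(T')-\xi(T').$$
Integrating against $\chi\bar\tau$, we obtain $\int_{t_0}^{T'}\int_JP\le CR$.

\emph{Choice of good particles.} Each interval $J$ of length $R$ therefore contains a point $y_J$ such that
$$\int_{t_0}^{T'}(u^2+P+\nu u_y^2)(t,y_J)\,dt\le C.$$
Let $\beta=(\gamma+\alpha-1)/2>0$. Then
$$|\p_t\rho^\beta|=\beta\rho^{\beta+1}|u_y|\le\beta\sqrt P\,\sqrt\nu\,|u_y|,$$
so that $\rho(t,y_J)\le C$ on $[t_0,T']$. Along this particle $\sigma^2\le C(1+\nu u_y^2)$, and thus $\int_{t_0}^{T'}|u\sigma|(t,y_J)\,dt\le C$.

Given $J$, we integrate the energy identity between the good particles of the two adjacent intervals of length $R$. This gives $\mathcal E\le3C_0R+C$ on $[t_0,T']$. We fix $R=R(A,T)$ so large that this is less than $4C_0R$. By continuity we can take $T'=T$. Finally, \eqref{xi} gives $q\le q(t_0)-\xi\le C+CR$, which bounds $\rho$.\finproof

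\subsubsection*{The initial layer for Muckenhoupt data}
Here $\alpha=0$, and $\omega=e^{-V(0)}$ belongs to $A_1^{loc}$ with constant $A$. Let $\omega_r(y)$ be the average of $\omega$ on $(y-r,y+r)$, and set $b_t=-\log\omega_{\sqrt t}$ for $t\le1$. The $A_1$ condition gives $\omega_r\le C\omega$ and $\omega_\ell\le C\omega_r$ for $r\le\ell\le2$. We also have $\omega_r(y')\le\frac\ell r\omega_\ell(y)$ for $\ell=r+|y-y'|$, and averages on neighbouring unit intervals are comparable. Hence
\begin{equation}\label{b}
\begin{gathered}
V(0)\le b_t+C,\qquad|b_t-b_1|\le C+|\log t|,\\
|b_t(y)-b_t(y')|\le C+\log\Big(1+\frac{|y-y'|}{\sqrt t}\Big)+C|y-y'|.
\end{gathered}
\end{equation}

\begin{proposition}\label{layer}
Assume in addition that $A^{-1}\le\rho(0)\le A$. There are $t_1>0$ and $C$, depending only on $A$, such that for $0<t\le t_1$,
$$\rho\le C,\qquad|\psi(t)-b_t|\le C,\qquad|X(t)-X(0)|\le C\sqrt t.$$
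\end{proposition}
{\bf Proof:} Let $M>A$ be large. Fix $t\le M^{-\gamma}$ such that $\rho\le M$ on $[0,t]$, and write $b=b_t$. For the moment constants do not depend on $M$. On $[0,t]$ we have $|V-V(0)|\le1$, and \eqref{ole} gives $\p_s\psi(s)\le C/s$.

\emph{Step 1.} We claim that, for either sign and any $s_0\in[0,t]$,
\begin{equation}\label{prop}
\sup\pm(\psi(s)-b)\le\sup\pm(\psi(s_0)-b)+\tfrac12\log M+C,\qquad s_0\le s\le t.
\end{equation}
Fix $y_0$ and set
$$B(s,y)=\frac12\log\Big(M+\frac{(y-y_0)^2}t\Big)+C_1\sqrt{1+(y-y_0)^2}+C_2\frac st.$$
By \eqref{b}, $|b(y)-b(y_0)|\le B$ if $C_1$ is large. Also $\rho|B_{yy}|+P\le1/t+C_1M+M^\gamma\le B_s$ if $C_2=C_1+2$. We compare $\pm(\psi-b(y_0))$ with $B$ by the maximum principle, and evaluate at $y_0$. This proves \eqref{prop}. As $\psi(0)\le b+C$, we get in particular
\begin{equation}\label{up}
\psi\le b+\tfrac12\log M+C\quad\text{on }[0,t].
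\end{equation}

\emph{Step 2.} Let $\bar\psi=\frac1t\int_0^t\psi\,ds$. We claim that $\bar\psi\ge b-C$. The bound $\p_s\psi\le C/s$ gives $\psi(t)\le\bar\psi+C$. Since $\tau=e^{\psi-V}$,
\begin{equation}\label{ell}
t\bar\psi''=\tau(t)-\tau(0)\le Ce^{\bar\psi}\omega-A^{-1}.
\end{equation}
The function $\bar\psi-b$ is bounded, because $\psi(0)$ and $\omega$ are constant near $\pm\infty$. Choose $y_0$ where it is within $1$ of its infimum. Define $\Gamma$ by
$$t\Gamma''=c_0e^{b(y_0)}\omega-A^{-1},\qquad\Gamma(y_0)=\Gamma'(y_0)=0.$$
We have $e^{b(y_0)}\omega_\ell(y_0)\le C$ for $\sqrt t\le\ell\le1$. So, for $c_0=c_0(A)>0$ small,
$$\Gamma(y)\le1-\frac{(y-y_0)^2}{4At}\qquad\text{for }|y-y_0|\le1.$$
At $y_0\pm1$, the choice of $y_0$ and \eqref{b} give
$$\bar\psi-\Gamma\ge\bar\psi(y_0)-C-|\log t|+\frac1{4At}>\bar\psi(y_0),$$
since $t\le M^{-\gamma}$ is small. Hence $\bar\psi-\Gamma$ attains its minimum over $[y_0-1,y_0+1]$ at an interior point $y_1$, and $\bar\psi(y_1)\le\bar\psi(y_0)+1$. At $y_1$ we have $\bar\psi''\ge\Gamma''$, so \eqref{ell} gives $Ce^{\bar\psi(y_1)}\ge c_0e^{b(y_0)}$. Thus $\bar\psi(y_0)\ge b(y_0)-C$, which proves the claim.

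\emph{Step 3.} By Step 2 and \eqref{up}, the average of $\psi-b$ over $[t/4,t]$ is at least $-\frac16\log M-C$. Since $\p_s\psi\le C/s$, it follows that $\psi(t/4)\ge b-\frac16\log M-C$. Then \eqref{prop} gives $\psi(t)\ge b-\frac23\log M-C$, and
$$\rho(t)\le e^{V(0)-\psi(t)}\le CM^{2/3}.$$
We fix $M$ such that $CM^{2/3}<M$. By continuity, $\rho\le M$ up to $t_1=M^{-\gamma}$. The bounds above give $|\psi(t)-b_t|+|\bar\psi-b_t|\le C$. The last estimate follows from Lemma \ref{conv}, applied to $t\bar\psi$ with $r=\sqrt t$.\finproof

\subsection{Construction of the solution}
\subsubsection*{Approximation of the data}
Let $\tau_0=X_0'$. Choose smooth functions $\tau_0^n\to\tau_0$ a.e., equal to $1$ outside a compact set and uniformly bounded above and below. Put $X_0^n=\int_0^y\tau_0^n$. We define smooth functions $V_0^n$, constant near $\pm\infty$, as follows.

If $\alpha>0$, write $V_0-g\in L^\infty$ with $g$ Lipschitz. The Lipschitz functions
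$$U^n(y)=g(y)+\inf_z\big((V_0-g)(z)+n|y-z|\big)$$
increase to $V_0$ everywhere, by lower semicontinuity. We extend $U^n|_{[-n,n]}$ continuously by constants, and mollify at scale $n^{-2}$. This defines $V_0^n$. We take $\e_n=1/n$.

If $\alpha=0$, let $\omega=e^{-V_0}$. Choose Lebesgue points $y_n^\pm\to\pm\infty$ with $\omega(y_n^\pm)\le C\omega_1(y_n^\pm)$. Extend $\omega|_{[y_n^-,y_n^+]}$ by the constants $\omega(y_n^\pm)$. On intervals of length at most one containing $y_n^\pm$, both the average and the infimum of this extension are comparable to $\omega(y_n^\pm)$. So it lies in $A_1^{loc}$, uniformly in $n$. The same is true of its mollification $\omega^n$ at scale $1/n$. We set $V_0^n=-\log\omega^n$ and $\e_n=0$.

We solve the problem of Section 3.1 with $\psi_n(0)=V_0^n-\va_{\e_n}(1/\tau_0^n)$. If $\alpha>0$, then \eqref{S} holds uniformly in $n$, with $\bar X=X_0^n$ and with $g=g_n$ the mollification of $V_0^n$ at scale one. If $\alpha=0$, Proposition \ref{layer} shows that \eqref{S} holds uniformly in $n$ when the origin of time is moved to any $s\in(0,t_1]$. In that case $g_n$ is the mollification of $-\log\omega_1^n$ at scale one.

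For $0<t\le T$, $\delta>0$ and $|I|=1$ we obtain
\begin{equation}\label{unif}
\begin{gathered}
\rho_n\le C,\qquad\sigma_n\le\frac Ct,\qquad|X_n-X_0^n|\le C\sqrt t,\qquad|\psi_n-g_n|\le C(1+|\log t|),\\
\int_Iu_n^2(t)\le\frac Ct,\qquad\int_\delta^T\!\!\int_I\nu_n|\p_yu_n|^2\le C_\delta.
\end{gathered}
\end{equation}
If $\alpha>0$, the logarithm is absent, and the bound on $X_n$ comes from Lemma \ref{conv} with $r=\sqrt t$. If $\alpha=0$, the bound on $u_n$ holds in the stronger form
\begin{equation}\label{usup}
|u_n|\le C/\sqrt t.
\end{equation}
Indeed $\p_yu_n\le C\tau_n/t$, so Lemma \ref{conv} applies to $\frac Ct\int_0^t\psi_n-\psi_n(t)$ with $r=\sqrt t$ and $L=C'/t$.

Locally in $(0,\infty)\times\R$, the sequence $\psi_n$ is bounded in $L^\infty_tH^1_y$, and $\p_t\psi_n=\sigma_n$ is bounded in $L^2$. Along a subsequence, $\psi_n\to\psi$ locally uniformly, and $g_n$ converges locally uniformly as well. Conditions (a) and (d) follow, and $u=\psi_y$ satisfies $\int_Iu^2(t)\le C/t$. For each $t$, the increasing functions $X_n(t)$ converge to $X(t)=X_0+\p_y\int_0^t\psi$ in distributions, hence almost everywhere.

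\subsubsection*{Compactness when $\alpha=0$}
We have
$$e^{-\gamma V_n}=(\omega^n)^\gamma+\gamma\int_0^te^{-\gamma\psi_n}ds,\qquad e^{-\psi_n}\le C\omega^n,$$
and $\omega^n\to\omega$ a.e. and in $L^1_{loc}$. By dominated convergence, for a.e. $y$ the functions $V_n$ converge to a function $V$ satisfying (b). Locally for $t>0$ we have $\tau_n\le C\omega^n$. Hence $\tau_n(t)\to\tau(t)$ in $L^1_{loc}$, which gives (c).

By \eqref{usup} and $\p_yu_n\le C\tau_n/t$, the sequence $u_n(t)$ is bounded in $BV_{loc}$. Therefore $u_n\to u$ in $L^2_{loc}((0,\infty)\times\R)$. By \eqref{tsig}, the sequence $\tau_n\sigma_n=\p_yu_n-\rho_n^{\gamma-1}$ is locally equi-integrable. It thus converges weakly in $L^1_{loc}$ to $u_y-\rho^{\gamma-1}$.

\subsubsection*{Compactness when $\alpha>0$}
We have $\p_tV_n=-f_n(V_n-\psi_n)$, where $f_n=P\circ\va_{\e_n}^{-1}\to f$ locally uniformly on $\R$. The function $f$ is locally Lipschitz, and $q_n=V_n-\psi_n$ is bounded. Let $\mathcal V(t,y;v)$ solve
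$$\p_t\mathcal V=-f(\mathcal V-\psi(t,y)),\qquad\mathcal V(0)=v.$$
It is continuous in $(t,y,v)$ and increasing in $v$. By Gronwall's lemma, $V_n(t,y)-\mathcal V(t,y;V_0^n(y))\to0$ locally uniformly.

Define $V(t,y)=\mathcal V(t,y;V_0(y))$. Then $q=V-\psi$ is lower semicontinuous and $q_n\to q$ everywhere. Moreover $\liminf q_n(t_n,y_n)\ge q(t,y)$ whenever $(t_n,y_n)\to(t,y)$ with $t>0$.

Since $\int_I\tau_n\le C$, Fatou's lemma shows that $q(t,\cdot)>0$ a.e. By our choice of representative, each $y$ is a limit of points $y_j$ avoiding a given null set and such that $V_0(y_j)\to V_0(y)$. Hence $q\ge0$ everywhere, and (b) holds.

The set $\Omega=\{q>0\}$ is open and of full measure. On its compact subsets, $\rho_n$ is bounded below for large $n$. Thus $\p_yX=\tau$ on each time slice of $\Omega$, which proves (c). Also $\p_yu_n$ is bounded in $L^2_{loc}(\Omega)$. Interpolating with the uniform convergence of $\psi_n$, we get
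$$u_n\to u\quad\text{and}\quad\tau_n\sigma_n\rightharpoonup\mu(\rho)u_y-\rho^{\gamma-1}\qquad\text{in }L^2_{loc}(\Omega).$$

It remains to exclude concentration near the vacuum. The sequence $\mu_{\e_n}\tau_n=\tau_n^{1-\alpha}+\e_n\tau_n$ is locally equi-integrable. By \eqref{tsig}, so is $\tau_n\sigma_n$ for $t>0$.

For $u_n^2$, take a smooth function $\eta$ with $s\eta(s)\ge0$, $\eta(s)=0$ for $|s|\le1$ and $\eta(s)=s$ for $|s|\ge2$. Put $\eta_k(s)=k\eta(s/k)$. Dropping the index $n$, we have
$$u\eta_k(u)=(X\eta_k(u))_t-(X\eta_k'(u)\sigma)_y+\eta_k'(u)\tau\sigma+X\eta_k''(u)u_y\sigma.$$
Testing with $\zeta\ge0$, supported in a compact set $K\subset(0,\infty)\times\R$, gives
$$\iint_{\{|u|\ge2k\}}\zeta u^2\le C\iint_{K\cap\{|u|\ge k\}}\big(|u|+|\sigma|+|\tau\sigma|\big)+\frac Ck\iint_K|u_y\sigma|.$$
Here $|u_y\sigma|\le2\nu u_y^2+\rho^{2\gamma-1-\alpha}$ is bounded in $L^1(K)$. So the right side tends to $0$ as $k\to\infty$, uniformly in $n$. As for $\alpha=0$, we conclude that $u_n$ converges strongly in $L^2_{loc}$, and $\tau_n\sigma_n$ weakly in $L^1_{loc}$, on all of $(0,\infty)\times\R$.

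\subsubsection*{The Eulerian equations}
For $\phi\in C_c^\infty((0,\infty)\times\R)$, with its derivatives evaluated at $(t,X_n(t,y))$, we have
$$\iint(\phi_t+u_n\phi_x)\,dy\,dt=0,\qquad\iint\big(u_n\phi_t+(u_n^2-\tau_n\sigma_n)\phi_x\big)\,dy\,dt=0.$$
These derivatives converge boundedly a.e., so we can pass to the limit. The change of variable $dy=\rho\,dx$ gives the weak form of \eqref{NS}.

\subsubsection*{Convergence to the initial data}
Let $Q=Q_0$. Take $t_j\to0$ and $n_j\to\infty$, and set $\tau^j=\tau_{n_j}(t_j)$. By \eqref{unif}, $\tau^j\rightharpoonup\tau_0$ as measures. We use \eqref{ent} with $g=0$, together with $|V_n-V_0^n|\le Ct$ and $Q_\e\le Q$. This gives
\begin{equation}\label{usc}
\int\chi^2\big(\tau^jV_0^{n_j}-Q(\tau^j)\big)\le\int\chi^2\big(\tau_0V_0-Q(\tau_0)\big)+o(1).
\end{equation}

We claim that $\liminf\int\chi^2\tau^jV_0^{n_j}\ge\int\chi^2\tau_0V_0$, and that $Q(\tau^j)$ is locally equi-integrable. If $\alpha>0$, we have locally $V_0^n\ge U^m-o(1)$ for $n\ge m$, the continuous functions $U^m$ increase to $V_0$, and $Q$ is sublinear. This proves the claim in that case. If $\alpha=0$, Proposition \ref{layer} gives $\tau_n\le C\omega^n/\omega^n_{\sqrt t}$. The reverse H\"older inequality \cite{CF} states that, for some $p>1$ depending only on the $A_1^{loc}$ constant,
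$$\frac1{|I|}\int_I(\omega^n)^p\le C\Big(\frac1{|I|}\int_I\omega^n\Big)^p\qquad\text{for }|I|\le1.$$
Applied on intervals of length $\sqrt t$, it bounds $\tau_n(t)$ in $L^p_{loc}$. Since $V_0^n\to V_0$ in every $L^s_{loc}$ with $s<\infty$, the claim follows again.

Let $\pi_y$ be the Young measure of a subsequence of $\tau^j$. By \eqref{usc} and the claim, $\int\chi^2\langle\pi_y,Q\rangle\ge\int\chi^2Q(\tau_0)$. If $\alpha=0$, the barycenter of $\pi_y$ is $\tau_0(y)$. If $\alpha>0$, it is at most $\tau_0(y)$, and $Q$ is strictly increasing. In both cases strict concavity forces $\pi_y=\delta_{\tau_0(y)}$. As $n_j$ can be taken arbitrarily large, $\tau(t)\to\tau_0$ locally in measure.

Since $|X-X_0|\le C\sqrt t$, Scheff\'e's lemma now shows that $\tau(t)\to\tau_0$ in $L^1_{loc}$, and that $\lambda_t(I)\to0$ for bounded $I$. Put $\psi_0=V_0-\va(1/\tau_0)$. Then $\psi\tau\to\psi_0\tau_0$ in $L^1_{loc}$, by the local boundedness of $\psi$ if $\alpha>0$ and by the $L^p$ bound if $\alpha=0$. For $\phi\in C_c^\infty(\R)$ we obtain
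$$\langle\rho u(t),\phi\rangle=\int\psi_y\,\phi(X)\,dy=-\int\psi\,\phi'(X)\tau\,dy+o(1)\longrightarrow-\int\psi_0\,\phi'(X_0)\tau_0\,dy=\langle m_0,\phi\rangle.$$
Also $\langle\rho(t),\phi\rangle=\int\phi(X)\,dy\to\langle\rho_0,\phi\rangle$. This proves existence, and part 2 of the theorem.

\subsection{Necessity of the conditions on the data}
This step does not use (d). If $\alpha>0$, then $0\le q\le C$. So $V_0-\psi(t)$ is bounded, and $V_0\in\mathcal B$ by (a).

Let $\alpha=0$, and work on $(0,16]$. Let $A$ be an upper bound for $X_0'$. Set
$$Z=X-X_0,\qquad\bar\psi(s)=\frac1s\int_0^s\psi,\qquad d(t)=\sup_{s\le t}\|Z(s)\|_{L^\infty}.$$
Then $Z(s)=s\,\p_y\bar\psi(s)$, and $d$ is finite by (a) and Lemma \ref{conv}. We have $\psi-V_0=\log\tau+O(1)$ and $\tau\ge c>0$. Hence $|\psi-V_0|\le C\tau$, and for every interval $I$,
\begin{equation}\label{av}
\int_I|\bar\psi(s)-V_0|\le C(|I|+d(s)).
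\end{equation}

We first show that $d(t)\le C\sqrt t$. Let $s\le t\le1$ and $z=|Z(s,y_0)|>0$. Since $Z_y\ge-A$, there is an interval $I$ of length $z/(2A)$ on which $Z(s)$ has constant sign and $|Z(s)|\ge z/2$. We test $\p_y(\bar\psi(s)-\bar\psi(16t))$ against a nonnegative bump function of mass one on $I$. By \eqref{av} and $z\le d(16t)$,
$$\frac z{2t}\le\frac{d(16t)}{16t}+C\,\frac{d(16t)}{z^2}.$$
If $z\ge L\sqrt t$ with $L$ large, this gives $z\le d(16t)/4$. Consequently
$$\frac{d(t)}{\sqrt t}\le\max\Big(L,\frac{d(16t)}{\sqrt{16t}}\Big),$$
and iteration yields $d(t)\le C\sqrt t$.

Now let $|I|=\sqrt t\le1$. The oscillation of $\bar\psi(t)$ on $I$ is at most $|I|d(t)/t\le C$. With $\omega=e^{-V_0}$, the lower bound on $\tau$ and Jensen's inequality give
$$c\le\omega e^{\bar\psi(t)}\le\frac1t\int_0^t\tau\,ds\quad\text{a.e.}$$
The right side has bounded average on $I$. So the average of $\omega$ on $I$ is at most $C\operatorname{ess\,inf}_I\omega$, that is, $\omega\in A_1^{loc}$.

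\subsection{Uniqueness}
Consider two admissible solutions with the same $X_0$, and with initial values of $V$ whose difference is bounded. If $\alpha=0$, we discard a null set of $y$ in all statements on $V$ and $q$. Put
$$\Theta=\int_0^t(\psi_1-\psi_2)\,ds,\qquad D(t)=\sup_{s\le t}\sup_y|V_1-V_2|.$$
The function $D$ is continuous. The function $\Theta$ is continuous on $[0,T]\times\R$, grows at most linearly in $y$, and satisfies $\Theta_{yy}=\p_yX_1-\p_yX_2$.

\subsubsection*{A comparison principle}
We claim that
\begin{equation}\label{comp}
|\Theta(t,y)|\le\int_0^tD(s)\,ds.
\end{equation}
Let $\eta,\delta>0$, and suppose that $G=\Theta-\int_0^tD-2\eta t-\delta y^2$ has a positive maximum on $[0,T]\times\R$. It is attained at a point $(t_*,y_*)$ with $t_*>0$, where $\psi_1-\psi_2\ge D(t_*)+2\eta$. By the continuity of $\psi_1$ and $\psi_2$, we have $q_2\ge q_1+\eta$ at time $t_*$ on an interval $I$ around $y_*$.

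The second solution thus has no vacuum on $I$, and $\p_yX_2=\tau_2$ there. On the other hand $\p_yX_1\ge\tau_1$. Since $d\tau/dq=-\tau^{1+\alpha}\le-c$, we have $\tau_1\ge\tau_2+c\eta$ a.e. on $I$. Hence $G_{yy}(t_*,\cdot)\ge c\eta-2\delta$ on $I$. For small $\delta$, this is impossible at a maximum. Letting $\delta\to0$, then $\eta\to0$, and exchanging the solutions, we obtain \eqref{comp}.

\subsubsection*{Estimate of the pressure}
Assume that $\gamma\ge2\alpha$ or $\gamma=\alpha$. Then $f'$ is nonnegative, bounded, nondecreasing and Lipschitz on $[0,C]$ if $\alpha>0$, and on $(-\infty,C]$ if $\alpha=0$. Fix $y$, and set
$$k=\int_0^1f'\big(\theta q_1+(1-\theta)q_2\big)\,d\theta,\qquad K(t)=k(t)\exp\int_0^tk.$$
By (b) and (d), the functions $q_i+C\log t$ are nondecreasing in $t$. With larger constants, so are $k+C\log t$ and $K+C\log t$. Thus $|dK|\le dK+2C\,ds/s$. As $K$ is bounded, we get
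$$\int_0^ts\,|dK(s)|\le Ct.$$
Now $\p_t(V_1-V_2)=-k(V_1-V_2)+k\Theta_t$. Integrating by parts,
$$e^{\int_0^tk}(V_1-V_2)(t)=(V_1-V_2)(0)+K(t)\Theta(t)-\int_0^t\Theta\,dK.$$
Since $D$ is nondecreasing, \eqref{comp} gives $|\Theta(s)|\le\frac st\int_0^tD$ for $s\le t$. Therefore
$$D(t)\le D(0)+C\int_0^tD(s)\,ds,$$
and $D(t)\le e^{Ct}D(0)$. For equal data we get $D=0$, then $\Theta=0$, and finally $\psi_1=\psi_2$. This completes the proof of Theorem \ref{th1}.\finproof

\section{Proof of Theorem \ref{th2}}\label{s4}
\subsubsection*{Passage to mass coordinates}
Let $(\rho,u)$ be a solution without vacuum. The equations provide potentials $Y$ and $\psi$ with
$$Y_x=\rho,\qquad Y_t=-\rho u,\qquad\psi_x=\rho u,\qquad\psi_t=\mu(\rho)u_x-P-\rho u^2.$$
The function $Y$ is continuous and uniformly bi-Lipschitz in $x$. Let $X(t,\cdot)$ be its inverse. If $F\in W^{1,1}_{loc}$ and $F_x\in L^2_{loc}$, the derivatives of $F(t,X)$ in $t$ and $y$ are $F_t+uF_x$ and $\tau F_x$. For smooth $F$, the first formula follows by testing the mass equation with $F\zeta(t,Y)$; the general case follows by mollification.

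In mass coordinates we thus have $X_t=u=\psi_y$, $\tau_t=u_y\in L^2_{loc}$ and $\psi_t=\sigma$. Hence \eqref{lag} holds, and so does \eqref{ent} with $\e=0$.

\subsubsection*{Existence of the initial trace}
Since $V_t$ is bounded, $V(t)$ converges uniformly to a function $V_0$ as $t\to0$, and $\psi-V_0$ is bounded. As $\psi(t)$ is continuous for almost every $t$, we have $V_0\in L^\infty_{loc}$. The equation $X_t=\psi_y$ shows that $X(t)$ converges in distributions. It therefore converges locally uniformly to a bi-Lipschitz map $X_0$. We translate $y$ so that $X_0(0)=0$. Then $\tau(t)\rightharpoonup\tau_0=X_0'$ weakly-$*$.

We show that this convergence is strong. Let $Z=X-X_0$, $q=\va(\rho)$ and $q_0=\va(1/\tau_0)$. We have
$$0\le\frac12\int\chi^2Z^2(t)=-\int_0^t\!\int\psi\big(\chi^2(\tau-\tau_0)+2\chi\chi'Z\big).$$
Write $\psi=(V-q_0)+(q_0-q)$, and use $(q_0-q)(\tau-\tau_0)\ge c(\tau-\tau_0)^2$. This gives
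$$c\int_0^t\!\int\chi^2(\tau-\tau_0)^2\le-\int_0^t\!\int\big(\chi^2(V-q_0)(\tau-\tau_0)+2\chi\chi'\psi Z\big)=o(t).$$
So $\chi\tau(t_j)\to\chi\tau_0$ in $L^2$ along some sequence $t_j\to0$.

By \eqref{ent} with $g=0$, the function $\int\chi^2(\tau V-Q(\tau))-Ct$ is nonincreasing. It has a limit as $t\to0$, which we compute along $t_j$. It follows that $\int\chi^2Q(\tau(t))\to\int\chi^2Q(\tau_0)$. Since $Q$ is uniformly concave on the range of $\tau$, we conclude that $\tau(t)\to\tau_0$ in $L^2_{loc}$.

Consequently $\psi(t)\to V_0-q_0$ in $L^2_{loc}$. As in Section 3.2, the solution has initial data, which satisfy \eqref{data} with $\rho_0=(X_0^{-1})'$ and $W_0=V_0\circ X_0^{-1}$. These data determine $X_0$, and they determine $V_0$ up to the free additive constant in $\psi$. Finally, $\psi(t)\in\mathcal B$ if and only if $V_0\in\mathcal B$, which is the assertion on $W^{-1,\infty}$.

\subsubsection*{Stability and uniqueness}
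Let $\delta$ denote the difference between two solutions without vacuum, and assume that $\delta V_0$ grows at most linearly. The same is then true of $\delta V$, $\delta\psi$ and $\delta X$. With $w=e^{-|y-y_0|}$, a truncation argument gives
$$\frac12\frac d{dt}\int w(\delta X)^2=-\int(\delta V-\delta q)(w\,\delta\tau+w'\delta X).$$
We have $-\delta q\,\delta\tau\ge c(\delta\tau)^2$ and $|\delta q|+|\p_t\delta V|\le C|\delta\tau|$. The inequalities of Young and Gronwall yield
\begin{equation}\label{L2}
\sup_{t<T}\int w\big((\delta X)^2+(\delta V)^2\big)+\int_0^T\!\!\int w(\delta\tau)^2\le C\int w\big((\delta X_0)^2+(\delta V_0)^2\big).
\end{equation}
The constant depends only on $T$ and on the bounds for the densities. This proves part 1.

\subsubsection*{Absence of vacuum}
Let $\alpha=0$ and $V_0\in\mathcal B$. For the approximations of Section 3.2, $b_t-V_0^n$ is then bounded uniformly in $t\le1$ and $n$. By Proposition \ref{layer} and \eqref{unif}, $\log\rho_n=V_n-\psi_n$ is uniformly bounded on $[0,T]$. The limit is thus a solution without vacuum, and its bounds follow from \eqref{unif} and \eqref{usup}. This proves part 2.

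Let $\alpha>0$, let $V_0$ be uniformly continuous, and choose $c>0$ such that $q_n(0)\ge c$ for large $n$. Now $U^n\to V_0$ uniformly. Mollifying $V_0^n$ at a small fixed scale, we get functions $g_n$ with $|V_0^n-g_n|\le c/4$ and $|g_n'|+|g_n''|\le C$. By \eqref{max},
$$\psi_n\le g_n-\tfrac34c+Ct,\qquad V_n\ge g_n-\tfrac14c-Ct.$$
Hence $q\ge c/2-Ct$, which proves part 3.\finproof

\subsubsection*{The example of Remark \ref{rvac}}
Let $\alpha>0$ and $\rho_0=1$. Let $W_0=-1$ on the intervals $I_n=[n^2,n^2+1/n]$, $n\ge1$, and $W_0=1/\alpha$ elsewhere. Suppose that there is a solution without vacuum on $(0,T)$, and fix $0<t<\min(1,T)$.

We compare it with the state at rest, $(\psi,V)=(-t,1/\alpha-t)$, using \eqref{L2} with $y_0=n^2$. The right side tends to $0$ as $n\to\infty$. So the norm of $\Theta=\int_0^t(\psi+s)\,ds$ in $L^2(n^2-1,n^2+1)$ tends to $0$. Since $\Theta_{yy}=\tau-1$ is bounded, its supremum norm on this interval also tends to $0$. But on $I_n$ we have $\psi\le V\le-1$, so that $\Theta\le-t/2$. This is a contradiction.

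\section{Proof of Theorem \ref{th3}}\label{s5}
Let $\Delta$ denote the increment between two particles $y<y'$, taken outside a fixed null set if $\alpha=0$. Since $f$ is nondecreasing and locally Lipschitz, and $q$ is bounded,
$$\p_t\Delta V=-k(\Delta V-\Delta\psi),\qquad0\le k\le C_T.$$
We solve this linear equation and use $q=V-\psi$ and $\psi_y=u$. For some $\vartheta\in[e^{-C_Tt},1]$, we obtain
\begin{equation}\label{inc}
|\Delta q(t)-\vartheta\,\Delta V_0|\le\int_y^{y'}H,\qquad H=|u(t)|+C_T\int_0^t|u(s)|\,ds.
\end{equation}
The function $H$ belongs to $L^2_{loc}(\R)$, because $\|u(s)\|_{L^2(I)}\le C/\sqrt s$. Hence $q(t)$ has a continuous representative if and only if $V_0$ has one, and the same holds for locally bounded variation. Letting $y$ and $y'$ tend to the same point from opposite sides gives the formula for the jumps.

It remains to return to the variable $x$. If $\alpha=0$, the map $X(t,\cdot)$ is bi-Lipschitz and there is nothing to prove. Let $\alpha>0$. If $V_0$ is continuous, or of locally bounded variation, then so is $q(t)$, by \eqref{inc}. The same is then true of $\va(\rho)=q\circ Y$, since $Y$ is continuous and monotone.

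Conversely, let $F$ be a representative of the Eulerian function $\va(\rho(t,\cdot))$. The image of $dy$ under $X$ is absolutely continuous, so $q(t)=F\circ X$ a.e. If $F$ has locally bounded variation, so does $F\circ X$. If $F$ is continuous, it vanishes on each closed interval corresponding to a jump of $X$, and $F\circ X$ is therefore continuous. We conclude by \eqref{inc}.\finproof

\end{document}
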